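\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\al{\alpha}
\newcommand\gm{\gamma}
\newcommand\lm{\lambda}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cJ{\mathcal{J}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fn{\mathfrak{n}}
\newcommand\so{\mathfrak{so}}
\newcommand\la{\langle}
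\newcommand\ra{\rangle}
\newcommand\ad{\mathrm{ad}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\tr{\mathrm{tr}}
\newcommand\ii{\mathrm{i}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\setlist[enumerate,1]{label={\upshape (\arabic*)}}

\title{Axial algebras with an exceptional inner Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inner Lie algebra of an axial algebra is generated by the commutators of the adjoint maps of its axes. Jordan algebras give the classical Lie algebras and $F_4$ in this way, and Gorshkov asked whether the other simple Lie algebras occur too. We show that they do. Each of $G_2$, $E_6$, $E_7$ and $E_8$ arises from a simple $3$-generated primitive axial algebra with a positive definite Frobenius form and a $C_2$-graded Seress fusion law. We also show that, among finite-dimensional algebras with such a form, these four are exactly the simple Lie algebras which cannot arise when the axes span the algebra.
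\end{abstract}

\section{Introduction}

Axial algebras, introduced by Hall, Rehren and Shpectorov \cite{HRS1, HRS2}, are commutative algebras generated by idempotents whose eigenspaces multiply according to a fusion law. They place the Griess algebra, the Matsuo algebras and many Jordan algebras in a common setting. The theory has mostly developed through its connection with groups. For Jordan algebras, however, the connection with Lie algebras is just as important. There, the commutator
\[
D_{a,b} := [\ad_a, \ad_b]
\]
of two adjoint maps is a derivation, and for the Albert algebra these derivations span the Lie algebra $F_4$.

In other axial algebras, $D_{a,b}$ need not be a derivation. Indeed, Desmet \cite{Desmet} uses this property to recognise Jordan algebras among the algebras of Jordan type $\frac{1}{2}$. Still, for any axial algebra $A$ with generating axes $X$, we can form the Lie algebra $DA_X$ generated by the $D_{a,b}$, for $a, b \in X$. This is the \emph{inner Lie algebra}. It is defined in the problem list of Gorshkov and Shpectorov \cite{GS}, adapting a construction of Schafer \cite{Schafer}. The following problems are posed by Gorshkov in \cite[Section 3.3]{GS}.

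\begin{problem*}
\begin{enumerate}
\item Which simple Lie algebras are inner Lie algebras of axial algebras? In particular, do those which do not come from Jordan algebras occur?
\item Is $DA_X$ independent of $X$, or at least unchanged when $X$ is replaced by its closure?
\item Do $A$ and $DA_X$ have isomorphic automorphism groups?
\item Does the simplicity of one of $A$ and $DA_X$ imply that of the other?
\end{enumerate}
\end{problem*}

Our main concern is the first of these. Simple Jordan algebras account for the classical types and $F_4$ (see Example \ref{jordan}), which leaves $G_2$, $E_6$, $E_7$ and $E_8$.\footnote{In \cite{GS}, $G_2$ is mentioned among the Jordan examples. Since the Albert algebra gives $F_4$, we treat $G_2$ with the open cases.} We call a real algebra \emph{Euclidean} if it is finite-dimensional and has a positive definite Frobenius form. Its maps $D_{a,b}$ are then skew-symmetric, so it is natural to work with compact Lie algebras.

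\begin{theorem}\label{main}
Every compact simple Lie algebra is the inner Lie algebra of a simple Euclidean primitive axial algebra whose fusion law is Seress and $C_2$-graded.

For the types $G_2$, $E_6$, $E_7$ and $E_8$, the algebra can be chosen to be generated by three axes, two of which are of Jordan type, with a fusion law having at most eleven eigenvalues.
\end{theorem}

By extending scalars, every finite-dimensional simple complex Lie algebra is also the inner Lie algebra of a simple primitive axial algebra.

To prove the theorem, we build the algebra on a module for the given Lie algebra $\fg$. The adjoint of an axis of Jordan type is determined by the axis, the form and one involution. So two commuting involutions give us candidates for two axes. We then solve for a third axis whose adjoint has prescribed commutators with the first two. We show that this is possible whenever $\fg$ has what we call an \emph{admissible} pair of generators, and we find such a pair in each of the four cases.

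A simple Euclidean Jordan algebra is spanned by its axes, whereas our algebras are not. Our second result shows that this cannot be avoided, whatever the fusion law.

\begin{theorem}\label{spanned}
Let $\fg$ be a compact simple Lie algebra. There is a Euclidean axial algebra $(A,X)$ which is spanned by $X$ and has $DA_X \cong \fg$ if and only if $\fg$ is classical or of type $F_4$.
\end{theorem}

For this we regard $(x,y) \mapsto D_{x,y}$ as a curvature tensor, a point of view developed by Fox \cite{Fox}. Simons' theorem on holonomy systems \cite{Simons} then leaves just two configurations to eliminate. One of them is ruled out by the observation of Amari and Armstrong \cite{AA} that tensors of this kind have vanishing Pontryagin forms.

The remaining three problems all have negative answers, as we see in Corollary \ref{others}.

In our examples, the third axis satisfies only weak fusion rules and the set of three axes is not closed. We do not settle the following more restrictive version of the problem.

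\begin{question}
Can an axial algebra of Monster type have an inner Lie algebra of type $G_2$, $E_6$, $E_7$, or $E_8$?
\end{question}

The paper is organised as follows. Section \ref{sec:background} collects the facts we need about axial algebras and Jordan algebras. In Section \ref{sec:pairs}, we introduce admissible pairs and construct an axial algebra from each one. We exhibit admissible pairs in the four exceptional Lie algebras in Section \ref{sec:exceptional}. Algebras spanned by their axes are the subject of Section \ref{sec:span}. Finally, in Section \ref{sec:final}, we put these results together and answer the four problems.

\section{Background}\label{sec:background}

\subsection{Axial algebras}

All our axial algebras are over $\RR$ or $\CC$. For an element $a$ of a commutative algebra $A$, we write $\ad_a$ for the map $v \mapsto av$ and $A_\mu(a)$ for its $\mu$-eigenspace. For a set $\Lambda$ of scalars, $A_\Lambda(a) := \bigoplus_{\mu \in \Lambda} A_\mu(a)$. Angle brackets denote the linear span.

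\begin{definition}
A \emph{fusion law} is a set $\cF$ of scalars with a symmetric map $\star \colon \cF \times \cF \to 2^\cF$. A non-zero idempotent $a \in A$ is an \emph{$\cF$-axis} if $A = A_\cF(a)$ and $A_\mu(a) A_\nu(a) \subseteq A_{\mu \star \nu}(a)$ for all $\mu, \nu \in \cF$. It is \emph{primitive} if $A_1(a) = \la a \ra$. A (primitive) \emph{axial algebra} is a pair $(A, X)$, where $X$ is a set of (primitive) $\cF$-axes which generates $A$.
\end{definition}

For $\eta \neq 0,1$, the fusion law $\cJ(\eta)$ of \emph{Jordan type $\eta$} is the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c}
 & 1 & 0 & \eta \\ \hline\hline
1 & 1 & & \eta \\ \hline
0 & & 0 & \eta \\ \hline
\eta & \eta & \eta & 1,0
\end{array}
\]

A fusion law containing $0$ is \emph{Seress} if $0 \star \mu \subseteq \{\mu\}$ for every $\mu$. It is \emph{$C_2$-graded} if it is partitioned as $\cF_+ \cup \cF_-$ so that $\cF_s \star \cF_{s'} \subseteq \cF_{ss'}$ for all signs $s$ and $s'$. In this case, each axis $a$ gives an automorphism $\tau_a$, its \emph{Miyamoto involution}, which fixes $A_{\cF_+}(a)$ and negates $A_{\cF_-}(a)$. The \emph{closure} $\bar X$ consists of the images of the elements of $X$ under the group generated by the $\tau_a$, for $a \in X$.

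A \emph{Frobenius form} is a symmetric bilinear form satisfying $(uv,w) = (u,vw)$. Equivalently, all the adjoint maps are symmetric with respect to it.

\begin{definition}\cite{GS}
The \emph{inner Lie algebra} $DA_X$ of an axial algebra $(A,X)$ is the Lie subalgebra of $\mathfrak{gl}(A)$ generated by the maps $D_{a,b} = [\ad_a, \ad_b]$, for $a,b \in X$.
\end{definition}

\subsection{Ideals}

We use a simplicity criterion from the structure theory of Khasraw, M\textsuperscript{c}Inroy and Shpectorov \cite{KMS}. Its proof is short, so we include it.

\begin{lemma}\label{simple}
Let $(A,X)$ be a primitive axial algebra with a non-degenerate Frobenius form. Join $a, b \in X$ whenever $(a,b) \neq 0$. If this graph is connected, then $A$ is simple.
\end{lemma}
\begin{proof}
Let $I$ be an ideal and $a \in X$. Then $I$ is the sum of its intersections with the eigenspaces of $\ad_a$, and these eigenspaces are pairwise orthogonal. By primitivity, either $a \in I$, or $a \in I^\perp$. Since the graph is connected, $X$ is contained in $I$ or in $I^\perp$. As $I^\perp$ is also an ideal, $I = A$ or $I = 0$.
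\end{proof}

\subsection{Jordan algebras}

\begin{example}\label{jordan}
Let $A$ be a simple Euclidean Jordan algebra and $X$ be the set of all its primitive idempotents. Then $(A,X)$ is a primitive axial algebra of Jordan type $\frac{1}{2}$ which is spanned by $X$. The maps $D_{a,b}$ span the derivation algebra of $A$, which therefore equals $DA_X$ (see \cite{FK}).

For the spin factor $\RR \oplus \RR^n$, this Lie algebra is $\so(n)$. For the Hermitian $n \times n$ matrices over the complex numbers and the quaternions, $n \geq 3$, it is $\mathfrak{su}(n)$ and $\mathfrak{sp}(n)$, respectively. For the Albert algebra, it has type $F_4$. Since $\mathfrak{su}(2) \cong \so(3)$ and $\mathfrak{sp}(2) \cong \so(5)$, we obtain all compact simple Lie algebras other than $G_2$, $E_6$, $E_7$ and $E_8$.
\end{example}

\section{Admissible pairs}\label{sec:pairs}

Throughout this section, $\fg$ is a compact simple Lie algebra generated by two elements $d_1$ and $d_2$. Whenever $i$ and $j$ appear together, $\{i,j\} = \{1,2\}$.

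\begin{definition}
A \emph{graded module} is a finite-dimensional real inner product space on which $\fg$ acts by skew-symmetric maps, together with commuting orthogonal involutions $\tau_1$ and $\tau_2$ such that
\[
\tau_i d_i = -d_i \tau_i \quad \mbox{and} \quad \tau_i d_j = d_j \tau_i.
\]
A \emph{pivot of type $i$} is a unit vector $a$ in a graded module which is fixed by $\tau_1$ and $\tau_2$ and satisfies
\[
d_i a \neq 0, \qquad d_j a = 0, \qquad d_j d_i a = 0.
\]
The generating pair $(d_1,d_2)$ is \emph{admissible} if it has pivots of both types, possibly in different graded modules.
\end{definition}

The aim of this section is to prove the following reduction.

\begin{proposition}\label{reduction}
Suppose that $(d_1,d_2)$ is admissible and let $\eta > \frac{1}{2}$, $\eta \neq 1$. Then there is a simple Euclidean primitive axial algebra $(A,X)$, with $X = \{a_1,a_2,b\}$, such that
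\begin{enumerate}
\item $a_1$ and $a_2$ are of Jordan type $\eta$;
\item the fusion law is Seress and $C_2$-graded and has at most eleven elements;
\item $DA_X \cong \fg$.
\end{enumerate}
\end{proposition}

\subsection{The algebra}

Let $a_i$ be a pivot of type $i$ and $V_i$ be the $\fg$-submodule it generates. This is spanned by the images of $a_i$ under words in $d_1$ and $d_2$, so it is invariant under $\tau_1$ and $\tau_2$. We take the orthogonal direct sum
\[
A := V_1 \oplus V_2 \oplus \la t \ra,
\]
where $t$ is a unit vector which is annihilated by $\fg$ and fixed by $\tau_1$ and $\tau_2$.

After rescaling $d_i$, we may assume that $u_i := d_i a_i$ is a unit vector. It is negated by $\tau_i$ and fixed by $\tau_j$. So $a_1, a_2, u_1, u_2, t$ is an orthonormal basis of a subspace $S$ which is invariant under both involutions. Set
\[
z_i := (1-\eta)(a_i + d_i u_i) \in V_i, \qquad z := z_1 + z_2.
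\]

\begin{lemma}\label{zi}
The vectors $z_1$ and $z_2$ lie in $S^\perp$, are fixed by $\tau_1$ and $\tau_2$, and are linearly independent.
\end{lemma}
\begin{proof}
Both involutions commute with $d_i^2$, so they fix $z_i$. In particular, $z_i$ is orthogonal to $u_i$. It is orthogonal to $a_i$ because $(d_i u_i, a_i) = -(u_i,u_i) = -1$. Hence $z_i \in S^\perp$.

If $z_i = 0$, then the plane $\la a_i, u_i \ra$ is invariant under $d_i$ and annihilated by $d_j$. This gives a non-zero homomorphism $\fg \to \so(2)$, contradicting the simplicity of $\fg$. So $z_1$ and $z_2$ are non-zero, and they lie in different summands.
\end{proof}

Let $\lm := \frac{1}{2\eta}$. Then $0 < \lm < 1$, so we may define $\eps > 0$ by $\eta \eps^2 = \lm - \lm^2$. Let $N$ be a symmetric map on $A$ which vanishes on $S$ and commutes with $\tau_1$ and $\tau_2$. We will choose $N$ in Subsection \ref{sec:third}.

Writing $x \otimes y$ for the map $v \mapsto (y,v)x$, we define a linear map $L \colon S \to \mathrm{End}(A)$ by
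\begin{align*}
L(a_i) &:= a_i \otimes a_i + \tfrac{\eta}{2}(1 - \tau_i), \\
L(u_i) &:= a_i \otimes u_i + u_i \otimes a_i - (1-\eta) d_i \tau_i, \\
L(t) &:= t \otimes t - \eps^2 (t \otimes z + z \otimes t) + N.
\end{align*}

\begin{lemma}\label{product}
There is a commutative product on $A$ such that the inner product is a Frobenius form, $\tau_1$ and $\tau_2$ are automorphisms, and $\ad_x = L(x)$ for all $x \in S$. We have
\[
a_i^2 = a_i, \qquad a_i u_i = \eta u_i, \qquad u_i^2 = \eta a_i + z_i, \qquad t^2 = t - \eps^2 z,
\]
and all other products of two basis vectors of $S$ are zero.
\end{lemma}
\begin{proof}
The transpose of $d_i\tau_i$ is $-\tau_i d_i = d_i \tau_i$, so each $L(x)$ is symmetric. We have $L(a_i)u_i = \eta u_i = L(u_i)a_i$ and
\[
L(u_i)u_i = a_i + (1-\eta)d_i u_i = \eta a_i + z_i.
\]
The pivot conditions $d_j a_i = d_j u_i = 0$ give $L(u_j)a_i = L(u_j)u_i = 0$. The remaining values are immediate from Lemma \ref{zi}. In particular, $L(x)y = L(y)x$ for all $x,y \in S$.

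It follows that there is a unique symmetric trilinear form $\Phi$ on $A = S \oplus S^\perp$ which vanishes when all three arguments lie in $S^\perp$ and satisfies $\Phi(x,v,w) = (L(x)v,w)$ for $x \in S$. We define the product by $(uv,w) = \Phi(u,v,w)$. Finally, $\tau_i L(x) \tau_i = L(\tau_i x)$ for all $x \in S$, so $\tau_i$ preserves $\Phi$ and hence the product.
\end{proof}

Our third axis will be
\[
b := c_1 + c_2 + t, \qquad \mbox{where } c_i := \lm a_i + \eps u_i.
\]

\begin{lemma}\label{axes}
\begin{enumerate}
\item $a_i$ is a primitive axis of Jordan type $\eta$, with Miyamoto involution $\tau_i$.
\item $bc_i = c_i + \eps^2 z_i$ and $bt = t - \eps^2 z$. In particular, $b$ is an idempotent.
\item $D_{a_1,a_2} = 0$ and $D_{a_i,b} = -\eps\eta(1-\eta) d_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
From the formula for $L(a_i)$, we see that $A_1(a_i) = \la a_i \ra$, that $A_\eta(a_i)$ is the $(-1)$-eigenspace of $\tau_i$, and that $A_0(a_i)$ consists of the $\tau_i$-fixed vectors orthogonal to $a_i$. Since $\tau_i$ is an automorphism, it only remains to check that $vw$ is orthogonal to $a_i$ for $v, w \in A_0(a_i)$. Indeed, $(vw,a_i) = (v, wa_i) = 0$.

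For the second part, our choice of $\lm$ and $\eps$ gives
\[
bc_i = c_i^2 = (\lm^2 + \eta\eps^2)a_i + 2\lm\eta\eps u_i + \eps^2 z_i = c_i + \eps^2 z_i,
\]
while $bt = t^2$. Adding these, we get $b^2 = b$.

For the last part, observe that a symmetric map which commutes with $\tau_i$ and annihilates $a_i$ also commutes with $L(a_i)$. This applies to $L(a_j)$, $L(u_j)$ and $L(t)$. So $D_{a_1,a_2} = 0$ and $D_{a_i,b} = \eps [L(a_i), L(u_i)]$. Setting $P := a_i \otimes u_i - u_i \otimes a_i$, we calculate
\[
[L(a_i),\, a_i \otimes u_i + u_i \otimes a_i] = (1-\eta)P, \qquad [L(a_i),\, d_i\tau_i] = P + \eta d_i.
\]
Hence $[L(a_i), L(u_i)] = -\eta(1-\eta)d_i$, as required.
\end{proof}

\subsection{The third axis}\label{sec:third}

Lemma \ref{axes} holds for every choice of $N$. We now use this freedom to control the spectrum of $\ad_b$. Let $W_1, \dots, W_4$ be the common eigenspaces of $\tau_1$ and $\tau_2$ on $S^\perp$, some of which may be zero, and write maps in block form with respect to
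\[
A = S \oplus W_1 \oplus \dots \oplus W_4.
\]
Let $\Delta$ act as $0$ on $S$ and as the scalar $k$ on $W_k$. We have $\ad_b = M + N$, where $M$ is symmetric and independent of $N$. Let $B$ be the diagonal block of $M$ on $S$.

\begin{lemma}\label{spectrum}
For all sufficiently large $\kappa$, we can choose $N = N_\kappa$ so that $\ad_b$ is conjugate to $\kappa\Delta + B_\kappa$, where $B_\kappa$ is a symmetric map on $S$. Moreover, as $\kappa \to \infty$, $B_\kappa$ tends to $B$ and $N_\kappa - \kappa\Delta$ stays bounded.
\end{lemma}
\begin{proof}
Consider the space of triples $(K,Q,T)$, where $K$ is skew-symmetric with zero diagonal blocks, $Q$ is a symmetric map on $S$, and $T$ is symmetric, block diagonal and zero on $S$. The map
\[
(K,Q,T) \mapsto e^K(\Delta + Q)e^{-K} - T
\]
sends the origin to $\Delta$, and its derivative there is $(K,Q,T) \mapsto [K,\Delta] + Q - T$. Since $\Delta$ acts by distinct scalars on the five summands, this derivative is an isomorphism onto the space of symmetric maps on $A$.

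By the Inverse Function Theorem, for large $\kappa$ there is a triple $(K,Q,T)$ near the origin which is mapped to $\Delta + \kappa^{-1}M$. Furthermore, $\kappa(K,Q,T)$ tends to the preimage of $M$ under the derivative. So $B_\kappa := \kappa Q$ tends to $B$ and $\kappa T$ is bounded. Taking $N_\kappa := \kappa(\Delta + T)$, we obtain $M + N_\kappa = e^K(\kappa\Delta + B_\kappa)e^{-K}$.
\end{proof}

\begin{lemma}\label{primitive}
For sufficiently large $\kappa$, $\ad_b$ is semisimple with at most nine eigenvalues, none of which is $0$ or $\eta$, and $A_1(b) = \la b \ra$.
\end{lemma}
\begin{proof}
Being symmetric, $\ad_b$ is semisimple. By Lemma \ref{product}, $B$ fixes $t$ and acts on $\la a_i, u_i \ra$ by the matrix
\[
\begin{pmatrix} \lm & \eps\eta \\ \eps\eta & \frac{1}{2} \end{pmatrix}.
\]
This fixes $c_i$, so its other eigenvalue is $\lm - \frac{1}{2}$. Since $0 < |\lm - \frac{1}{2}| < \frac{1}{2} < \eta$ and $\eta \neq 1$, neither $0$ nor $\eta$ is an eigenvalue of $B$. By Lemma \ref{spectrum}, each eigenvalue of $\ad_b$ is one of $\kappa, 2\kappa, 3\kappa, 4\kappa$, or one of the at most five eigenvalues of $B_\kappa$. This proves the claims about the spectrum.

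Now, with respect to $A = S \oplus S^\perp$, write
\[
\ad_b - 1 = \begin{pmatrix} B - 1 & C^{\mathsf T} \\ C & E \end{pmatrix}.
\]
Here $B-1$ is negative semidefinite, with kernel $\la c_1, c_2, t \ra$. Since $N_\kappa - \kappa \Delta$ is bounded, $E$ is positive definite for large $\kappa$. Suppose that $x + y \in A_1(b)$, where $x \in S$ and $y \in S^\perp$. Then
\[
((B-1)x,x) = -(Cx,y) = (Ey,y),
\]
so both sides are zero. Hence $y = 0$, $Cx = 0$ and $x = \xi_1 c_1 + \xi_2 c_2 + \xi t$ for some scalars $\xi_1, \xi_2, \xi$. By Lemma \ref{axes} (2),
\[
0 = Cx = \eps^2\big( (\xi_1 - \xi)z_1 + (\xi_2 - \xi)z_2 \big).
\]
So $\xi_1 = \xi_2 = \xi$ by Lemma \ref{zi}, which means that $x \in \la b \ra$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{reduction}$]
Fix $\kappa$ as in Lemma \ref{primitive} and let $\cE$ be the set of eigenvalues of $\ad_b$ other than $1$. We extend $\cJ(\eta)$ to a fusion law on the disjoint union $\cF := \{1,0,\eta\} \cup \cE$ by setting, for $\mu, \nu \in \cE$,
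\[
1 \star \mu = \{\mu\}, \qquad 0 \star \mu = \eta \star \mu = \emptyset, \qquad \mu \star \nu = \{1\} \cup \cE.
\]
This law has at most eleven elements, it is Seress, and it is $C_2$-graded with $\cF_- = \{\eta\}$. By Lemmas \ref{axes} and \ref{primitive}, $a_1$, $a_2$ and $b$ are primitive $\cF$-axes.

The subalgebra they generate is invariant under $D_{a_1,b}$ and $D_{a_2,b}$, and hence under $\fg$. So it contains $V_1$ and $V_2$, and therefore also $t$. That is, $X = \{a_1,a_2,b\}$ generates $A$. Since $(a_i,b) = \lm \neq 0$, $A$ is simple by Lemma \ref{simple}. Finally, by Lemma \ref{axes} (3), $DA_X$ is the image of $\fg$ in $\mathfrak{gl}(A)$. This is non-zero and so is isomorphic to $\fg$.
\end{proof}

\section{The exceptional Lie algebras}\label{sec:exceptional}

We now look for admissible pairs. We treat $G_2$ by a direct calculation and then give one construction which covers the other three types.

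\subsection{Type $G_2$}\label{sec:G2}

Let $v_1, \dots, v_7$ be an orthonormal basis of $\RR^7$. We identify $\Lambda^2\RR^7$ with $\so(7)$ by letting $x \wedge y$ act as $v \mapsto (x,v)y - (y,v)x$. Writing $v_{klm}$ for $v_k \wedge v_l \wedge v_m$, let
\[
\varphi := v_{123} + v_{145} + v_{167} + v_{246} - v_{257} - v_{347} - v_{356}
\]
and define the cross product by $(x \times y, w) = \varphi(x,y,w)$. The compact Lie algebra $\fg$ of type $G_2$ is the kernel of the linear map $x \wedge y \mapsto x \times y$ (see \cite[Section 2]{Bryant}). Set
\[
d_1 := v_1 \wedge v_2 + v_4 \wedge v_7, \qquad d_2 := (v_4+v_5) \wedge v_1 + (v_2+v_3) \wedge v_6.
\]
These lie in $\fg$, since
\[
v_1 \times v_2 = v_3 = -v_4 \times v_7, \qquad (v_4+v_5) \times v_1 = v_4 - v_5 = -(v_2+v_3) \times v_6.
\]

\begin{lemma}\label{G2gen}
The elements $d_1$ and $d_2$ generate $\fg$.
\end{lemma}
\begin{proof}
Let $\fh$ be the subalgebra they generate. The maps $-d_1^2$ and $-\frac{1}{2}d_2^2$ are the orthogonal projections onto
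\[
\la v_1,v_2,v_4,v_7 \ra \quad \mbox{and} \quad \la v_1, v_2+v_3, v_4+v_5, v_6 \ra.
\]
So the $2$-eigenspace of their sum is $\la v_1 \ra$. Hence, for any $\fh$-submodule $W$, either $W$ or $W^\perp$ contains $v_1$. Applying $d_1, d_2, d_2$ in turn to $v_1$, we get non-zero multiples of $v_2$, $v_6$ and $v_2+v_3$. Applying $d_2,d_1,d_1$ instead, we get $v_4+v_5$, $v_7$ and $v_4$ up to sign. Therefore $\fh$ is irreducible on $\RR^7$.

As the dimension is odd, the action is absolutely irreducible and $\fh$ is semisimple. Its rank is at most $2$. The types $A_1A_1$, $A_2$ and $B_2$ have no faithful irreducible module of dimension $7$. On the $7$-dimensional irreducible module for $\so(3)$, every non-zero element acts with rank $6$, whereas $d_1$ has rank $4$. So $\fh = \fg$.
\end{proof}

\begin{proposition}\label{G2adm}
The pair $(d_1,d_2)$ is admissible.
\end{proposition}
\begin{proof}
Let $\tau_1$ negate $v_2,v_3,v_6,v_7$ and let $\tau_2$ negate $v_4,v_5,v_6,v_7$, each fixing the other basis vectors. This makes $\RR^7$ a graded module, and it remains one if we change the sign of either involution.

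The vector $v_4 - v_5$ is fixed by $\tau_1$ and $-\tau_2$. We have $d_1(v_4-v_5) = v_7$, and $d_2$ annihilates both $v_4-v_5$ and $v_7$. So, after normalising, $v_4 - v_5$ is a pivot of type $1$. Similarly, $v_3$ is fixed by $-\tau_1$ and $\tau_2$, we have $d_2v_3 = v_6$, and $d_1$ annihilates $v_3$ and $v_6$. So $v_3$ is a pivot of type $2$.
\end{proof}

The resulting axial algebra has dimension $7 + 7 + 1 = 15$.\subsection{Types $E_6$, $E_7$ and $E_8$}

Let $r \in \{6,7,8\}$. We number the Dynkin diagram of $E_r$ so that $1,3,4,\dots,r$ is a path and $2$ is joined to $4$. Let $\al_k$ be the simple roots, $\om_k$ the fundamental weights and $e_k, f_k, h_k$ the Chevalley generators. The compact form $\fg$ is generated by the elements
\[
x_k := e_k - f_k, \qquad y_k := \ii(e_k+f_k),
\]
where $\ii = \sqrt{-1}$. For $h$ in the real span of the $h_k$, we have
\begin{equation}\label{su2}
[x_k,y_k] = 2\ii h_k, \qquad [\ii h, x_k] = \al_k(h)y_k, \qquad [\ii h, y_k] = -\al_k(h)x_k.
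\end{equation}
Since $\al_5$ has a non-zero coefficient in $\om_r$, we can fix such an $h$ with
\[
\al_2(h) = 1, \qquad \al_k(h) = 0 \ \mbox{ for } k \neq 2,5, \qquad \om_r(h) = 0.
\]
Let $p := x_1+x_3+x_4$ and $q := x_5 + \dots + x_r$. For $\gm \in \RR$, set
\[
d_1 := p + \gm \ii h, \qquad d_2 := q + \gm x_2.
\]

\begin{lemma}\label{Egen}
For all but finitely many $\gm$, the elements $d_1$ and $d_2$ generate $\fg$.
\end{lemma}
\begin{proof}
The maps $\ad_p$ and $\ad_{\ii h}$ commute and are semisimple. For all but finitely many $\gm$, $\ad_{d_1}$ takes distinct eigenvalues on their distinct common eigenspaces in the complexification. Both maps are then polynomials in $\ad_{d_1}$. Likewise, as $[q,x_2] = 0$, we may assume that $\ad_q$ and $\ad_{x_2}$ are polynomials in $\ad_{d_2}$. So the normaliser $\fn$ of the subalgebra $\fh$ generated by $d_1$ and $d_2$ contains $p$, $q$, $\ii h$ and $x_2$.

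We now use (\ref{su2}) repeatedly. First, $\fn$ contains $[\ii h, x_2] = y_2$ and hence $\ii h_2$. Note that, if $\fn$ contains $\ii h_k$ and $y_l$ for adjacent nodes $k$ and $l$, then it also contains $x_l$ and $\ii h_l$. From
\[
[\ii h_2, p] = -y_4, \qquad [\ii h_4, x_1+x_3] = -y_3, \qquad [\ii h_3, x_1] = -y_1,
\]
we obtain in turn the generators at the nodes $4$, $3$ and $1$. Then the relations $[\ii h_k, x_{k+1} + \dots + x_r] = -y_{k+1}$, for $k = 4, \dots, r-1$, give those at the remaining nodes. Hence $\fn = \fg$. So $\fh$ is a non-zero ideal of $\fg$, and $\fh = \fg$.
\end{proof}

\begin{proposition}\label{Eadm}
For $\gm$ as in Lemma $\ref{Egen}$, the pair $(d_1,d_2)$ is admissible.
\end{proposition}
\begin{proof}
Let $U$ be an irreducible complex $\fg$-module with highest weight $\om$ and highest weight vector $v$. The real span $U_\RR$ of the vectors $f_{k_1} \cdots f_{k_n}v$ is a real form of $U$ which is invariant under the Chevalley generators. The invariant Hermitian form with $(v,v) = 1$ is real on $U_\RR$. We regard $U$ as a real inner product space using the real part of this form.

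Let $I_1 := \{1,3,4\}$ and $I_2 := \{2,5,\dots,r\}$. Define $\sigma_i$ to act on the space of weight $\om - \sum_k n_k\al_k$ by the sign $\prod_{k \in I_i}(-1)^{n_k}$. Then $\sigma_i$ anticommutes with $x_k$ for $k \in I_i$, and it commutes with the other $x_k$ and with $\ii h$. On the other hand, complex conjugation with respect to $U_\RR$ commutes with every $x_k$ and anticommutes with $\ii h$. Let $\tau_1$ be the composite of $\sigma_1$ with conjugation and let $\tau_2 := \sigma_2$. Then $U$ is a graded module and both involutions fix $v$.

First take $\om = \om_1$. Then $d_1v = -f_1v + \gm\om_1(h)\ii v$ is non-zero. For $k \in I_2$, the elements $e_k$ and $f_k$ annihilate $v$ and commute with $f_1$. So $d_2$ annihilates the complex span of $v$ and $f_1v$, and hence $v$ is a pivot of type $1$.

Now take $\om = \om_r$. Then $d_2v = -f_rv$ is non-zero. Since $r \geq 6$, the elements $e_k$ and $f_k$, for $k \in I_1$, annihilate $v$ and commute with $f_r$. Also, $h$ annihilates $v$ and $f_rv$, because $\om_r(h) = \al_r(h) = 0$. So $v$ is a pivot of type $2$.
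\end{proof}

\section{Algebras spanned by their axes}\label{sec:span}

In this section, $A$ is any Euclidean commutative algebra and $\fh \subseteq \so(A)$ is the Lie algebra generated by the $D_{x,y}$ for \emph{all} $x,y \in A$. If $A$ is spanned by a set of axes $X$, then $\fh = DA_X$. We will prove the following.

\begin{proposition}\label{noexceptional}
The Lie algebra $\fh$ is not of type $G_2$, $E_6$, $E_7$, or $E_8$.
\end{proposition}

\subsection{Holonomy}

Since $(D_{x,y}z,w) = (yz,xw) - (xz,yw)$, we have
\begin{equation}\label{curvature}
(D_{x,y}z,w) = (D_{z,w}x,y), \qquad D_{x,y}z + D_{y,z}x + D_{z,x}y = 0.
\end{equation}
A skew bilinear map $D \colon V \times V \to \so(V)$ which satisfies these two identities is called an \emph{algebraic curvature tensor} on $V$.

\begin{theorem}\textup{\cite{Simons}}\label{simons}
Let $D$ be an algebraic curvature tensor on a finite-dimensional real inner product space $V$, with values in the Lie algebra of a compact connected group $H \leq SO(V)$. If $H$ is irreducible on $V$ and is not transitive on the unit sphere, then $D$ is $H$-invariant.
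\end{theorem}

Let $Z$ be the subspace of $A$ annihilated by $\fh$ and let $V := Z^\perp$.

\begin{lemma}\label{twocases}
Suppose that $\fh$ has type $G_2$, $E_6$, $E_7$, or $E_8$. Then either
\begin{enumerate}
\item $\fh$ has type $G_2$ and $V$ is its $7$-dimensional module; or
\item $V$ can be identified with the adjoint module $\fh$ so that $D_{x,y} = c[x,y]$ for all $x,y \in V$ and some constant $c \neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the first identity in (\ref{curvature}), $D_{x,y} = 0$ if $x \in Z$, or if $x \in W$ and $y \in W^\perp$ for some $\fh$-submodule $W$. By the second, $D_{x,y}$ then annihilates $W^\perp$ whenever $x,y \in W$. So, if $V$ is an orthogonal sum of $k$ irreducible submodules, then $\fh$ is a direct sum of $k$ non-zero ideals. Hence $V$ is irreducible.

Let $H \leq SO(V)$ be the compact connected group with Lie algebra $\fh$. The only transitive action of an exceptional compact simple group on a sphere is that of $G_2$ on $S^6$ (see \cite[7.13]{Besse}), which is case (1). Otherwise, $D$ is $H$-invariant by Theorem \ref{simons}. Setting $[x,y] := D_{x,y}$ then turns $\fh \oplus V$ into an irreducible orthogonal symmetric Lie algebra with isotropy algebra $\fh$. By Cartan's classification \cite[Chapter X]{Helgason}, an isotropy algebra of one of our four types occurs only for the group $H$ itself and its non-compact dual. This is case (2).
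\end{proof}

\subsection{The two remaining cases}

For the first case, we use the vanishing of the first Pontryagin form, which is due to Amari and Armstrong \cite{AA}.

\begin{lemma}\label{case1}
Case $(1)$ of Lemma $\ref{twocases}$ does not occur.
\end{lemma}
\begin{proof}
We keep the notation of Subsection \ref{sec:G2} and view each $\theta_{kl} := D_{v_k,v_l} \in \fh$ as a $2$-form on $V$. By (\ref{curvature}), the $4$-form $\sum_{k,l}\theta_{kl} \wedge \theta_{kl}$ is a multiple of the antisymmetrisation of $\tr(D_{x,y}D_{z,w})$, and hence of the antisymmetrisation of $\tr(\ad_x\ad_y\ad_z\ad_w)$. The last trace is invariant under a $4$-cycle, which is an odd permutation. So the $4$-form is zero.

However, for $\theta \in \fh$, the $7$-form $\theta \wedge \theta \wedge \varphi$ is a fixed non-zero multiple of $(\theta,\theta)$ times the volume form. Indeed, it defines an invariant quadratic form on the compact simple algebra $\fh$, and it does not vanish at $v_1 \wedge v_2 + v_4 \wedge v_7$. Therefore every $\theta_{kl}$ is zero, a contradiction.
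\end{proof}

\begin{lemma}\label{case2}
Case $(2)$ of Lemma $\ref{twocases}$ does not occur.
\end{lemma}
\begin{proof}
Extend scalars to $\CC$, so that $A = \fh \oplus Z$. The form on $\fh$ is a non-zero multiple of the Killing form. To avoid confusion with the adjoint maps of $\fh$, we write $L_x$ for multiplication by $x$ in $A$.

Let $e, h, f$ be an $\mathfrak{sl}_2$-triple for the highest root and let $\fh = \fh_{-2} \oplus \dots \oplus \fh_2$ be the grading by the eigenvalues of $h$. For our four types, $\fh_0 = \fl \oplus \la h \ra$, where $\fl$ is simple of type $A_1$, $A_5$, $D_6$, or $E_7$, and $\fh_{\pm 1}$ are non-trivial irreducible $\fl$-modules. So the centraliser of $\fl$ is $\la e,h,f \ra$. The centraliser of $e$ is $\fc = \fl \oplus \fh_1 \oplus \la e \ra$, which is perfect. It contains all the positive root spaces, so $f$ generates $\fh$ as a $\fc$-module.

For $x,y \in \fc$, both $L_x$ and $L_y$ commute with $L_e$, and hence so does $[L_x,L_y] = c[x,y]$. Since $\fc$ is perfect, $L_e$ is a homomorphism of $\fc$-modules. In particular, $L_ef$ is annihilated by $\fl$, and so
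\[
L_ef = \mu f + \nu h + w,
\]
where $\mu, \nu \in \CC$ and $w \in \la e \ra \oplus Z$. We claim that, for all $y \in \fh$,
\[
L_ey = \mu y + \nu[e,y] + \frac{(e,y)}{(e,f)}\,w.
\]
Indeed, both sides define homomorphisms of $\fc$-modules and they agree on $f$.

Now compose with the projection onto $\fh$. The left side and the first and third terms on the right give symmetric maps, while $y \mapsto [e,y]$ is skew-symmetric and non-zero. So $\nu = 0$. Thus $L_e$ acts as a scalar on the vectors of $\fh$ orthogonal to $e$, and in particular on $\fh_1$. The same argument for the opposite root shows that $L_f$ acts as a scalar on $\fh_1$. But then $[L_e,L_f] = ch$ annihilates $\fh_1$, a contradiction.
\end{proof}

Proposition \ref{noexceptional} follows from Lemmas \ref{twocases}, \ref{case1} and \ref{case2}.

\section{The four problems revisited}\label{sec:final}

We are now ready to prove the two theorems from the introduction.

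\begin{proof}[Proof of Theorems $\ref{main}$ and $\ref{spanned}$]
The classical Lie algebras and $F_4$ are realised in Example \ref{jordan}. These algebras are spanned by their axes, and their fusion law $\cJ(\frac{1}{2})$ is Seress and $C_2$-graded.

The other four Lie algebras have admissible pairs, by Propositions \ref{G2adm} and \ref{Eadm}. So Proposition \ref{reduction} provides the algebras required for Theorem \ref{main}. By Proposition \ref{noexceptional}, none of these four is the inner Lie algebra of a Euclidean algebra spanned by its axes, which completes Theorem \ref{spanned}.
\end{proof}

\begin{remark}
After extending scalars to $\CC$, the axes remain primitive and the form remains non-degenerate. So the algebras stay simple by Lemma \ref{simple}, and their inner Lie algebras are replaced by their complexifications. This gives every finite-dimensional simple complex Lie algebra.
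\end{remark}

\begin{remark}
A primitive axial algebra of Jordan type is spanned by the closure of its generating axes \cite{HRS2}. So, by Theorem \ref{spanned}, if such an algebra is Euclidean and $X = \bar X$, then Jordan algebras already account for every simple Lie algebra that can occur as $DA_X$.
\end{remark}

Finally, we answer parts (2), (3) and (4) of the problem.

\begin{corollary}\label{others}
There exist simple Euclidean primitive axial algebras with each of the following properties:
\begin{enumerate}
\item $DA_X \neq DA_{\bar X}$;
\item $DA_X$ is simple and $\Aut(A) \not\cong \Aut(DA_X)$;
\item $X = \bar X$ and $DA_X$ is not simple.
\end{enumerate}
Conversely, if $(A,X)$ is a Euclidean primitive axial algebra and $DA_X$ is simple, then $A$ is the direct sum of a simple algebra and $\RR^k$, and every $k \geq 0$ occurs.
\end{corollary}
\begin{proof}
For (1), take any algebra from Proposition \ref{reduction}. The span of $\bar X$ is $S$, so $D_{u_1,t} \in DA_{\bar X}$. By Lemmas \ref{zi} and \ref{product},
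\[
(D_{u_1,t}\,t, u_1) = (t^2, u_1^2) = -\eps^2(z_1,z_1) \neq 0,
\]
whereas $DA_X$ annihilates $t$.

For (2) and (3), take the spin factor $\RR \oplus \RR^n$ with all its primitive idempotents. Then $\Aut(A) = O(n)$ has a non-trivial centre, while for $n \geq 5$ the automorphism group of $DA_X = \so(n)$ does not. For $n = 4$, $DA_X$ is not simple.

For the last claim, write $A$ as an orthogonal direct sum of minimal ideals. Each primitive axis lies in one summand, and $DA_X$ is the direct sum of the inner Lie algebras of the summands. So all but one of these are zero. If $D_{a,b} = 0$ for distinct primitive axes $a$ and $b$, then $a(ab) = ab = b(ab)$, and hence $ab \in \la a \ra \cap \la b \ra = 0$. So each of the other summands is isomorphic to $\RR$. Conversely, adding a summand $\RR$ does not change the inner Lie algebra.
\end{proof}

\end{document}
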